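\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\def\id{\mathrm{id}}
\def\Hom{\mathrm{Hom}}
\def\Comod{\mathrm{Comod}}
\newcommand{\cotens}[1]{\mathbin{\square_{#1}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\title{\textbf{\textsc{Direct Proofs for Hopf-Galois Systems}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bichon's theorem that a Hopf-Galois
system $(A,B,Z,T)$ makes $Z$ a biGalois extension over the Hopf algebras $A$
and $B$. One cancellation law for convolution gives both the bijectivity of
the canonical maps and the antipodes. We then prove that the comodule
categories of $A$ and $B$ are monoidally equivalent, without Tannaka duality,
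without an inverse biGalois extension, and without using the antipodes.
\end{abstract}

\section*{Introduction}

We simplify the proof of the main result of J. Bichon's paper \cite{Bi1}.
For a Hopf-Galois system $(A,B,Z,T)$ over a field, this result has three
parts, which are Theorem 1.2, Corollary 1.3 and Corollary 1.4 there.

\smallskip

\noindent
(a) The canonical maps $\kappa_l : Z \otimes Z \to A \otimes Z$ and
$\kappa_r : Z \otimes Z \to Z \otimes B$ are bijective.

\noindent
(b) The bialgebras $A$ and $B$ are Hopf algebras.

\noindent
(c) The categories $\Comod(A)$ and $\Comod(B)$ are monoidally equivalent.

\smallskip

\noindent
Parts (a) and (b) together say that $Z$ is a biGalois extension, and (c) is
the part used in the applications.

In \cite{Bi1}, part (a) is checked by computing four composite maps; a version
in Sweedler's notation is in \cite[Subsection 2.2]{Bi2}. Part (b) is then
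quoted from a theorem of P. Schauenburg \cite{Sc2}, and a direct proof is
asked for. Schauenburg's theorem also has a short proof due to M. Takeuchi
(see \cite{Sc3}), which deduces that the canonical map of the bialgebra itself
is bijective and then applies the usual criterion for an antipode.

Most of the work lies in (c), which comes from Schauenburg's theorem on
biGalois extensions \cite{Sc1}. The proofs we know are of two kinds.

\noindent
$\bullet$ The tannakian proof \cite[Remark 1.11]{Bi1} reconstructs a Hopf
algebra from a fibre functor, identifies it with $B$, applies the recognition
theorem, and finally extends the equivalence from finite-dimensional comodules
to all comodules.

\noindent
$\bullet$ The other proofs produce a quasi-inverse functor. For this one builds
a $B$-$A$-bicomodule $Z^{-1}$ and computes its two cotensor products with $Z$
\cite{Sc1}; see \cite{BM,HS} for generalizations. In a cogroupoid, $Z^{-1}$ is
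part of the data (\cite[Theorem 2.12]{Bi2}, and \cite{Ng} in the braided case).
A Hopf-Galois system has less structure, and $T$ need not be $Z^{-1}$
(Example 3.2), so the cogroupoid has to be constructed first \cite{Gr,Bi2}.

\medskip

Our proof goes as follows. The axioms say that $\id_Z$ is invertible for
convolution. Hence convolution with $\id_Z$ is bijective, whatever the
$Z$-module of coefficients. This statement is (a), by Yoneda's lemma, and for
the coefficients $A \otimes Z$ and $Z \otimes B$ it gives (b). For (c) we check
that the cotensor functor is fully faithful, by taking coinvariants, and
essentially surjective, because $\kappa_r$ embeds every $B$-comodule in a sum
of copies of $Z$. The proof of (a) alone was already short, and its inverse
maps are necessarily those of \cite{Bi1}. What we gain is that (a) and (b) now
follow from the same identities, and that all the constructions listed above
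for (c) disappear. No theorem on Galois extensions is assumed.

Several ingredients are borrowed. Reading the Galois condition as the
bijectivity of a convolution operator is a device of Y. Doi and M. Takeuchi
\cite{DT}. Lemma 2.1 and the monoidal structure of the cotensor functor are due
to K.-H. Ulbrich \cite{U1,U2}; we include their proofs, along the lines of
\cite[Subsection 1.4]{Bi2}. Descending a morphism by taking coinvariants is the
usual method of Galois descent, and presenting a comodule as a kernel is
standard in Morita theory for coalgebras \cite{Ta}. Our contribution is the
short route from these ingredients to the whole result.

\medskip

Section 1 recalls the definition and proves (a) and (b). Section 2 proves (c).
Section 3 contains two examples, which are not needed for the proofs.

\medskip

\noindent
\textbf{Notations and conventions}.
We work over a field $k$, and $\Hom$ denotes $k$-linear maps. The monoidal
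category of all right comodules over a bialgebra $A$ is $\Comod(A)$, and the
coaction of a comodule $V$ is $\rho_V(v) = v_{(0)} \otimes v_{(1)}$. Two facts
of linear algebra are used freely: tensor products commute with kernels, and
if $Z \neq 0$, a linear map $f$ is zero (resp. bijective) as soon as
$f \otimes \id_Z$ is.

\section{Definition and main result}

Let $A$ and $B$ be bialgebras, and let $Z$ be an $A$-$B$-bicomodule algebra,
with coactions $\alpha : Z \to A \otimes Z$ and $\beta : Z \to Z \otimes B$.
Its canonical maps are
$$\kappa_l(y \otimes z) = \alpha(y)(1 \otimes z), \qquad
\kappa_r(y \otimes z) = (y \otimes 1)\beta(z).$$
One calls $Z$ an $A$-$B$-biGalois extension when $A$ and $B$ are Hopf algebras,
$Z \neq 0$, and both maps are bijective. Here is Definition 1.1 of \cite{Bi1},
written with equations.

\begin{defi}
Four non-zero algebras $(A,B,Z,T)$ form a Hopf-Galois system when they carry
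the following structure.

\smallskip

\noindent
${\mathsf{(HG1)}}$ Bialgebra structures on $A$ and $B$.

\smallskip

\noindent
${\mathsf{(HG2)}}$ An $A$-$B$-bicomodule algebra structure $(\alpha,\beta)$
on $Z$.

\smallskip

\noindent
${\mathsf{(HG3)}}$ Algebra maps $\gamma : A \to Z \otimes T$ and
$\delta : B \to T \otimes Z$ satisfying
$$(\gamma \otimes \id)\alpha = (\id \otimes \delta)\beta, \quad
(\alpha \otimes \id)\gamma = (\id \otimes \gamma)\Delta_A, \quad
(\delta \otimes \id)\Delta_B = (\id \otimes \beta)\delta.$$

\noindent
${\mathsf{(HG4)}}$ A linear map $S : T \to Z$ satisfying
$$m_Z(\id \otimes S)\gamma = \varepsilon_A(\cdot)1, \qquad
m_Z(S \otimes \id)\delta = \varepsilon_B(\cdot)1.$$
\end{defi}

We translate these axioms into the language of convolution. Each of the six
maps $\Delta_A$, $\Delta_B$, $\alpha$, $\beta$, $\gamma$, $\delta$ has the form
$c : X \to Y \otimes Y'$, and the pair of letters $(Y,Y')$ tells which one is
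meant. For linear maps $f$ defined on $Y$ and $g$ defined on $Y'$, put
$$f * g = m \circ (f \otimes g) \circ c,$$
where $m$ is the product of an algebra or the action on a module, according to
where $f$ and $g$ take their values. We have $(f*g)*h = f*(g*h)$ when the
domains of $f,g,h$ are
$$(Z,T,Z), \quad (A,Z,T), \quad (T,Z,B), \quad (A,A,Z)
\quad \text{or} \quad (Z,B,B).$$
The first three cases come from \textsf{(HG3)}, and the last two from the
coassociativity of $\alpha$ and $\beta$. By the counit axioms, the maps
$e_A = \varepsilon_A(\cdot)1$ and $e_B = \varepsilon_B(\cdot)1$, with values in
any algebra, are neutral for $*$. Finally \textsf{(HG4)} reads
$$\id_Z * S = e_A, \qquad S * \id_Z = e_B.$$

\begin{theo}
For any Hopf-Galois system $(A,B,Z,T)$, the bialgebras $A$ and $B$ are Hopf
algebras and $Z$ is an $A$-$B$-biGalois extension.
\end{theo}

\noindent
\textbf{Proof}. Let $M$ be a right $Z$-module. For $f \in \Hom(A,M)$ and
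$g \in \Hom(Z,M)$ we have
$$(f * \id_Z) * S = f * e_A = f, \qquad (g * S) * \id_Z = g * e_B = g.$$
So we have a bijection
\begin{equation}\label{div}
\Hom(A,M) \longrightarrow \Hom(Z,M), \qquad f \longmapsto f * \id_Z.
\end{equation}

\emph{The canonical map}. The map $\kappa_l$ is right $Z$-linear and sends
$z \otimes 1$ to $\alpha(z)$. Under the identifications
$\Hom(X,M) = \Hom_Z(X \otimes Z,M)$, the map (\ref{div}) is therefore
composition with $\kappa_l$. As it is bijective for every $M$, Yoneda's lemma
shows that $\kappa_l$ is bijective.

\smallskip

\emph{The antipode}. Let $R$ be the algebra $A \otimes Z$, and put
$i(a) = a \otimes 1$ and $j(z) = 1 \otimes z$, so that $i * j = \alpha$. Each
of the algebra maps $j,\alpha : Z \to R$ makes $R$ a right $Z$-module. By
(\ref{div}), both $f \mapsto f * j$ and $f \mapsto f * \alpha$ are bijections
$\Hom(A,R) \to \Hom(Z,R)$. Let $s : A \to R$ be the solution of
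$s * \alpha = j$. Then
$$(s * i) * j = s * \alpha = j, \qquad (i * s) * \alpha = i * j = \alpha,$$
and cancelling $j$ and $\alpha$ gives $s * i = e_A = i * s$. Choose a linear
form $\varphi$ on $Z$ with $\varphi(1) = 1$. The map
$\id \otimes \varphi : R \to A$ is an $A$-bimodule map sending $1$ to $1$.
Applying it to the last equalities shows that
$S_A = (\id \otimes \varphi) \circ s$ is an antipode for $A$.

\smallskip

Reversing the order of all products and tensor products preserves the axioms,
and exchanges $(A,\alpha,\gamma,\kappa_l)$ with $(B,\beta,\delta,\kappa_r)$.
Hence $\kappa_r$ is bijective and $B$ has an antipode. $\square$

\begin{rem}
{\rm The inverse of (\ref{div}) gives $s = j * (\alpha \circ S)$. So if
$\gamma(a) = \sum a' \otimes a''$, then
$$S_A(a) = (\id \otimes \varphi)\Big(\sum (1 \otimes a')\,\alpha(S(a''))\Big).$$
This is the known expression of the antipode through $\kappa_l^{-1}$ (compare
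\cite{Sc2}). Note also that the argument for the canonical maps never permutes
tensor factors. Like the one in \cite{Bi1}, it applies in any braided monoidal
category.}
\end{rem}

\section{Hopf-Galois systems and monoidal equivalences}

In this section $A$ and $B$ are bialgebras, and $Z$ is a non-zero
$A$-$B$-bicomodule algebra whose canonical maps are bijective.

For $V \in \Comod(A)$, we regard $V \otimes Z$ as a right $Z$-module and a
right $B$-comodule through its second factor. Since the two coactions on $Z$
commute, the cotensor product
$$\Phi(V) = V \cotens{A} Z =
\{ x \in V \otimes Z \ : \ (\rho_V \otimes \id)(x) = (\id \otimes \alpha)(x) \}$$
is a $B$-subcomodule. Letting $\Phi(f)$ be the restriction of
$f \otimes \id_Z$, we get a $k$-linear functor
$\Phi : \Comod(A) \to \Comod(B)$. It preserves kernels and direct sums, and
$\alpha$ is a $B$-colinear isomorphism $Z \to \Phi(A)$, with inverse
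$\varepsilon_A \otimes \id$.

\begin{lemm}[Ulbrich]
The map $\mu_V : \Phi(V) \otimes Z \to V \otimes Z$, $x \otimes z \mapsto xz$,
is an isomorphism of right $Z$-modules and of $B$-comodules, where the source
has the tensor product coaction.
\end{lemm}

\noindent
\textbf{Proof}. It is clearly $Z$-linear, and it is $B$-colinear because
$\beta$ is multiplicative. The bijection $\kappa_l$ is left $A$-colinear for
the coactions on the first factors, so it induces
$$\Phi(V) \otimes Z = V \cotens{A} (Z \otimes Z) \ \cong \
V \cotens{A} (A \otimes Z) \ \cong \ V \otimes Z.$$
The last map is $\id \otimes \varepsilon_A \otimes \id$, with inverse
$\rho_V \otimes \id$. The composite is $\mu_V$, since
$(\varepsilon_A \otimes \id)\kappa_l = m_Z$. $\square$

\begin{theo}
The functor $\Phi : \Comod(A) \to \Comod(B)$ is a monoidal equivalence.
\end{theo}

\noindent
\textbf{Proof}. \emph{$\Phi$ is fully faithful}. If $\beta(z) = z \otimes 1$,
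then $\kappa_r(1 \otimes z) = \kappa_r(z \otimes 1)$, so $z \in k1$. Hence the
space of $B$-coinvariants of $V \otimes Z$ is $V \otimes 1$.

Let $g : \Phi(V) \to \Phi(W)$ be $B$-colinear. By Lemma 2.1 it has a unique
$Z$-linear extension $V \otimes Z \to W \otimes Z$, namely
$\mu_W (g \otimes \id) \mu_V^{-1}$, and this extension is $B$-colinear. It
therefore sends $V \otimes 1$ into $W \otimes 1$. Thus there is a unique linear
map $f : V \to W$ such that $f \otimes \id_Z$ extends $g$. It remains to see
that $f$ is $A$-colinear. For $x \in \Phi(V)$ we have
$(f \otimes \id)(x) \in \Phi(W)$, so
$$\big(\rho_W f \otimes \id_Z\big)(x) = (f \otimes \alpha)(x)
= \big((f \otimes \id_A)\rho_V \otimes \id_Z\big)(x).$$
The two outer maps are $Z$-linear, and $\Phi(V)$ generates the $Z$-module
$V \otimes Z$. Hence $\rho_W f = (f \otimes \id_A)\rho_V$.

\smallskip

\emph{$\Phi$ is essentially surjective}. Let $U \in \Comod(B)$. With $B$
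coacting on the last factors, we have a colinear injection
$$U \longrightarrow U \otimes Z \otimes B
\xrightarrow{\ \id \otimes \kappa_r^{-1}\ } U \otimes Z \otimes Z,$$
where the first map is $u \mapsto u_{(0)} \otimes 1 \otimes u_{(1)}$. The
target is a direct sum of copies of $Z \cong \Phi(A)$. So every $B$-comodule
$U$ embeds in some $\Phi(V)$. Embedding the cokernel in the same way, we find
that $U$ is the kernel of a morphism $\Phi(V) \to \Phi(W)$. By fullness this
morphism is some $\Phi(f)$, and then $U \cong \Phi(\ker f)$.

\smallskip

\emph{$\Phi$ is monoidal}. Define $J_0 : k \to \Phi(k)$ by
$J_0(1) = 1 \otimes 1$, and
$J_{V,W} : \Phi(V) \otimes \Phi(W) \to \Phi(V \otimes W)$ by
$$\Big(\sum_p v_p \otimes y_p\Big) \otimes \Big(\sum_q w_q \otimes z_q\Big)
\longmapsto \sum_{p,q} v_p \otimes w_q \otimes y_p z_q.$$
These maps land in the stated spaces because $\alpha$ is an algebra map, and
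they are $B$-colinear because $\beta$ is one. They are natural, and they
satisfy the coherence axioms because $Z$ is associative and unital. The map
$\mu_{V \otimes W} \circ (J_{V,W} \otimes \id_Z)$ is the composite
$$\Phi(V) \otimes \Phi(W) \otimes Z \longrightarrow
\Phi(V) \otimes W \otimes Z \longrightarrow V \otimes W \otimes Z$$
of $\id \otimes \mu_W$ and of $\mu_V$ applied to the two outer factors. Also
$\mu_k \circ (J_0 \otimes \id_Z)$ is the identity. By Lemma 2.1, the maps
$J_{V,W} \otimes \id_Z$ and $J_0 \otimes \id_Z$ are bijective, and hence so are
$J_{V,W}$ and $J_0$. $\square$

\bigskip

Theorems 1.2 and 2.2 together give part (c).

\begin{coro}
For any Hopf-Galois system $(A,B,Z,T)$, the functor
$V \mapsto V \cotens{A} Z$ is a $k$-linear monoidal equivalence from
$\Comod(A)$ to $\Comod(B)$.
\end{coro}

\section{Two examples}

The first example shows how Lemma 2.1 computes the equivalence for systems
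given by matrix generators.

\begin{ex}
{\rm Let $(A,B,Z,T)$ be a Hopf-Galois system. Let $V$ be an $A$-comodule with
basis $v_1,\ldots,v_m$ and coaction $v_j \mapsto \sum_i v_i \otimes a_{ij}$,
and let $W$ be a $B$-comodule with basis $w_1,\ldots,w_n$ and coaction
$w_j \mapsto \sum_i w_i \otimes b_{ij}$. Suppose that an $m \times n$ matrix
$x$ over $Z$ has a two-sided inverse and satisfies
$$\alpha(x_{ij}) = \sum_l a_{il} \otimes x_{lj}, \qquad
\beta(x_{ij}) = \sum_l x_{il} \otimes b_{lj}.$$
Then $\theta(w_j) = \sum_i v_i \otimes x_{ij}$ defines a $B$-colinear map
$\theta : W \to \Phi(V)$. The $Z$-linear map
$\mu_V \circ (\theta \otimes \id_Z)$ has matrix $x$, so it is bijective, and
$\theta$ is an isomorphism. This applies to the systems of bilinear forms in
\cite[Section 3]{Bi1}, whose defining relations say that $x$ has inverse
$F^{-1}\,{}^t\!x\,E$. We recover the known fact that the equivalence matches
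the fundamental comodules of $\mathcal B(E)$ and $\mathcal B(F)$.}
\end{ex}

The second example explains why the argument for cogroupoids cannot be applied
directly to Definition 1.1.

\begin{ex}
{\rm Take $A = B = Z = k$ and $T = M_2(k)$. Let $\gamma$ and $\delta$ be the
unit maps, and put $S(t) = t_{11}$. This is a Hopf-Galois system. The functor
$U \mapsto U \cotens{B} T = U \otimes T$ is not an equivalence, so $T$ does not
provide a quasi-inverse of $\Phi$. Moreover $S$ is not anti-multiplicative,
since $M_2(k)$ has no character. Thus Corollary 1.10 of \cite{Bi1} needs a
further hypothesis on $T$, for instance that it comes from the tannakian
construction given there. This has no effect on (a), (b) or (c): the proofs
above never use the product of $T$.}
\end{ex}

\end{document}
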